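\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\drm}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A sharp bound on the first Betti number -- an approach via evaluation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Hansmann, Rose and Stollmann for the first Betti number of a compact Riemannian manifold. The proof works directly on the space of harmonic $1$-forms and uses Bochner's formula, positivity of a scalar semigroup and linear algebra. It also removes the dimensional factor from the estimate and yields the optimal constant.
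\end{abstract}

\section{Introduction}

This note concerns upper bounds on the first Betti number $b_1(M)$ of a compact $n$-dimensional Riemannian manifold $M$ in terms of the part of the Ricci tensor that lies below a positive level. Its purpose is to give a simple proof of the main result of Hansmann, Rose and Stollmann \cite[Theorem 3.3]{HRS}: for all $\rho_0>0$ and $t_0>0$,
\begin{equation}\label{eq:HRS}
b_1(M)\le \frac{4n}{(\rho_0(1+e^{-t_0\rho_0}))^2}
\left\|(\Ric-\rho_0)_-\right\|_{2,\HS}^2
\left\|e^{-t_0(\Delta+\rho)}\right\|_{2,\infty}^2 .
\end{equation}
Here $\rho(x)$ is the smallest eigenvalue of $\Ric_x$, and the norms are defined in Sections \ref{sec2} and \ref{sec3}. This inequality continues a line of work that includes \cite{Gallot,ER,RS}; see \cite{Berard} for a survey of the underlying Bochner technique.

The only earlier proof of \eqref{eq:HRS} known to us is the original one. It compares the Hodge Laplacian with a strictly positive perturbation of it. The Birman--Schwinger principle and Weyl's inequality between eigenvalues and singular values bound $b_1(M)$ in terms of the difference of the two semigroups. That difference is then estimated by means of Duhamel's formula, a trace norm factorization theorem, measurable diagonalization, semigroup domination and Trotter's product formula.

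Our argument needs no comparison operator and no semigroup on forms. Put $V=(\Ric-\rho_0)_-$ and $C=\|e^{-t_0(\Delta+\rho)}\|_{2,\infty}$. Bochner's formula implies that every harmonic $1$-form satisfies
\[
\rho_0\|\omega\|_2\le\|V\omega\|_2
\qquad\text{and}\qquad
\|\omega\|_\infty\le C\|\omega\|_2 .
\]
We square the first inequality, sum it over an orthonormal basis, and bound the resulting integrand by the second. This gives our main result, Theorem \ref{main}:
\begin{equation}\label{eq:intro}
b_1(M)\le \rho_0^{-2}
\left\|(\Ric-\rho_0)_-\right\|_{2,\HS}^2
\left\|e^{-t_0(\Delta+\rho)}\right\|_{2,\infty}^2 .
\end{equation}
The constant in \eqref{eq:intro} is smaller than the one in \eqref{eq:HRS} by a factor between $n$ and $4n$, and Example \ref{ex:torus} shows that it cannot be lowered.

The ingredients are classical. The dimension count in Section \ref{sec2} is a matrix-weighted version of a lemma of Li \cite{Li}. The bound on $\|\omega\|_\infty$ in Section \ref{sec3} is a known consequence of Kato's inequality \cite{Kato,HSU}. We prove both in full. Our contribution is the observation that, with the weight $V$ kept inside Li's argument, they suffice for \eqref{eq:intro}. The abstract results of \cite{HRS} on semigroup differences are neither used nor reproved.

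\section{Evaluation maps and a dimension estimate}\label{sec2}

Throughout, $M$ is a compact Riemannian manifold without boundary, of dimension $n\ge1$, and all forms are real. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for pointwise inner products and norms. The symbols $(\cdot\mid\cdot)$ and $\|\cdot\|_p$ denote the $L^2$-inner product and the $L^p$-norms with respect to the Riemannian measure.

For a linear map $A$ between finite-dimensional Euclidean spaces, let
\[
\|A\|_{\HS}^2:=\tr(A^*A)=\sum_i|Ae_i|^2,
\]
where $(e_i)$ is any orthonormal basis of the domain. Since this norm is invariant under taking adjoints,
\begin{equation}\label{eq:ideal}
\|AB\|_{\HS}=\|B^*A^*\|_{\HS}\le\|B\|\,\|A\|_{\HS},
\end{equation}
where $\|B\|$ is the operator norm. For a continuous field $V$ of endomorphisms $V_x$ of $T_x^*M$ we set
\[
\|V\|_{2,\HS}^2:=\int_M\|V_x\|_{\HS}^2\,\dvol(x).
\]

\begin{proposition}\label{prop:dim}
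Let $V$ be as above and let $\mathcal K$ be a finite-dimensional space of continuous $1$-forms. Suppose that there are constants $a,C>0$ such that
\[
a\|\omega\|_2\le\|V\omega\|_2
\quad\text{and}\quad
\|\omega\|_\infty\le C\|\omega\|_2
\qquad(\omega\in\mathcal K).
\]
Then $\dim\mathcal K\le a^{-2}C^2\|V\|_{2,\HS}^2$.
\end{proposition}

\begin{proof}
Equip $\mathcal K$ with the $L^2$-inner product and choose an orthonormal basis $\omega_1,\dots,\omega_N$. For each $x\in M$, the evaluation map $E_x\colon\mathcal K\to T_x^*M$, $\omega\mapsto\omega(x)$, has norm at most $C$ by the second assumption. The first assumption and \eqref{eq:ideal} now give
\[
a^2N\le\int_M\sum_{i=1}^N|V_x\omega_i(x)|^2\,\dvol(x)
=\int_M\|V_xE_x\|_{\HS}^2\,\dvol(x)
\le C^2\|V\|_{2,\HS}^2 .\qedhere
\]
\end{proof}

\begin{remark}
For $V=I$ and $a=1$ the conclusion reads $\dim\mathcal K\le n\Vol(M)C^2$. This is Li's estimate \cite[Lemma 11]{Li}; for functions, the argument goes back to Grothendieck \cite{Grothendieck}. It is also an established idea to localize Li's argument, by means of Bochner's formula, to a set outside of which the Ricci curvature is nonnegative. A recent instance is \cite[Section 3]{PanYe}.
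\end{remark}

\section{Bounds on harmonic forms and the first Betti number}\label{sec3}

Let $\Delta=\delta d\ge0$ be the Laplacian on functions and $\Delta^1=\delta d+d\delta$ the Hodge Laplacian on $1$-forms. We regard $\Ric_x$ as a symmetric endomorphism of $T_x^*M$. Its smallest eigenvalue $\rho(x)$ is continuous in $x$, so
\[
H_0:=\Delta+\rho
\]
is selfadjoint and bounded below in $L^2(M)$, and its domain contains $C^\infty(M)$. For $\rho_0>0$ we define
\[
V_x:=(\Ric_x-\rho_0)_-
\]
by applying the function $\lambda\mapsto\max\{\rho_0-\lambda,0\}$ to $\Ric_x$. Thus $V$ is continuous, $V_x\ge0$ and $\Ric_x+V_x\ge\rho_0$.

We rely on three textbook facts.
\begin{itemize}
\item[(a)] \emph{Hodge's theorem} (see \cite{Jost}). The space $\ker\Delta^1$ of harmonic $1$-forms consists of smooth forms and has finite dimension $b_1(M)$.
\item[(b)] \emph{Bochner's formula} (\cite{Bochner}, see also \cite{Jost}). With our sign convention, every $\omega\in\ker\Delta^1$ satisfies
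\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\omega|^2=-|\nabla\omega|^2-\langle\Ric\omega,\omega\rangle .
\end{equation}
\item[(c)] \emph{Positivity of the scalar semigroup.} If $0\le f\in L^2(M)$ and $t\ge0$, then $e^{-tH_0}f\ge0$. This holds because the quadratic form $\int_M(|df|^2+\rho f^2)\,\dvol$ is unchanged when $f$ is replaced by $|f|$; see \cite[Section 1.3]{Davies}.
\end{itemize}
As usual, $\|e^{-tH_0}\|_{2,\infty}$ denotes the operator norm from $L^2(M)$ to $L^\infty(M)$. It is finite for $t>0$, since $M$ is compact and $\rho$ is bounded.

The next proposition supplies the two assumptions of Proposition \ref{prop:dim}.

\begin{proposition}\label{prop:harm}
Let $\rho_0>0$, $t_0>0$ and $\omega\in\ker\Delta^1$. Then
\begin{itemize}
\item[\emph{(1)}] $\rho_0\|\omega\|_2^2\le(V\omega\mid\omega)$, and hence $\rho_0\|\omega\|_2\le\|V\omega\|_2$;
\item[\emph{(2)}] $\|\omega\|_\infty\le\|e^{-t_0H_0}\|_{2,\infty}\|\omega\|_2$.
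\end{itemize}
\end{proposition}

\begin{proof}
(1) Integrating \eqref{eq:bochner} over $M$ gives $(\Ric\omega\mid\omega)\le0$. Since $\Ric+V\ge\rho_0$, the first inequality follows. The Cauchy--Schwarz inequality yields the second.

(2) For $\epsilon>0$ consider the smooth function $u:=(|\omega|^2+\epsilon^2)^{1/2}$. From $u\,du=\langle\nabla\omega,\omega\rangle$ we get $|du|\le|\nabla\omega|$, so \eqref{eq:bochner} implies
\[
u\,\Delta u=\tfrac12\Delta|\omega|^2+|du|^2\le-\rho|\omega|^2=-\rho u^2+\rho\epsilon^2 .
\]
Dividing by $u\ge\epsilon$ shows that $H_0u\le\epsilon|\rho|$. By (c), therefore,
\[
u-e^{-t_0H_0}u=\int_0^{t_0}e^{-sH_0}H_0u\,\drm s
\le\epsilon\int_0^{t_0}e^{-sH_0}|\rho|\,\drm s .
\]
As $\epsilon\to0$, we have $u\to|\omega|$ in $L^2(M)$, and the right-hand side tends to $0$ in $L^2(M)$. Hence, almost everywhere,
\[
|\omega|\le e^{-t_0H_0}|\omega|\le\|e^{-t_0H_0}\|_{2,\infty}\|\omega\|_2 .\qedhere
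\]
\end{proof}

\begin{remark}
The regularization of $|\omega|$ is Kato's \cite{Kato}. The inequality $|\omega|\le e^{-tH_0}|\omega|$ is the stationary case of the domination theorem of Hess, Schrader and Uhlenbrock \cite{HSU}. Elworthy and Rosenberg \cite{ER} used it to prove vanishing theorems.
\end{remark}

\begin{theorem}\label{main}
For all $\rho_0>0$ and $t_0>0$,
\begin{equation}\label{eq:main}
b_1(M)\le\rho_0^{-2}
\left\|(\Ric-\rho_0)_-\right\|_{2,\HS}^2
\left\|e^{-t_0(\Delta+\rho)}\right\|_{2,\infty}^2 .
\end{equation}
In particular, \eqref{eq:HRS} holds.
\end{theorem}

\begin{proof}
By (a) and Proposition \ref{prop:harm}, we can apply Proposition \ref{prop:dim} with $\mathcal K=\ker\Delta^1$, $a=\rho_0$ and $C=\|e^{-t_0H_0}\|_{2,\infty}$. This gives \eqref{eq:main}, and \eqref{eq:HRS} follows because $(1+e^{-t_0\rho_0})^2<4\le4n$.
\end{proof}

\begin{remark}
As $\rho_0\to\infty$, the field $V/\rho_0$ converges uniformly to the identity. In this limit \eqref{eq:main} becomes $b_1(M)\le n\Vol(M)\|e^{-t_0(\Delta+\rho)}\|_{2,\infty}^2$, the bound usually obtained from the trace of the heat semigroup on $1$-forms; compare \cite[Section 5]{RS}.
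\end{remark}

The same argument applies to other integral norms of the Ricci tensor. Theorem \ref{main} is the case $p=2$ of the following statement.

\begin{corollary}
For all $\rho_0>0$, $t_0>0$ and $1\le p<\infty$,
\[
b_1(M)\le\rho_0^{-p}\left\|e^{-t_0(\Delta+\rho)}\right\|_{2,\infty}^2
\int_M\tr\big[(\Ric_x-\rho_0)_-^p\big]\,\dvol(x).
\]
\end{corollary}

\begin{proof}
Let $\omega\in\ker\Delta^1$ with $\|\omega\|_2=1$. Proposition \ref{prop:harm}\,(1) and Jensen's inequality for the spectral measure of the bounded nonnegative operator $V$ give
\[
\rho_0^p\le(V\omega\mid\omega)^p\le(V^p\omega\mid\omega)=\|V^{p/2}\omega\|_2^2 .
\]
Now apply Proposition \ref{prop:dim} as before, with $V^{p/2}$ in place of $V$ and $a=\rho_0^{p/2}$.
\end{proof}

We end with an example showing that the constant in Theorem \ref{main} is optimal.

\begin{example}\label{ex:torus}
Fix $n$, $\rho_0$ and $t_0$, and let $M=\RR^n/(\ell\ZZ)^n$ be a flat torus. Then $b_1(M)=n$, $\rho=0$ and $\|V\|_{2,\HS}^2=n\rho_0^2\ell^n$. The operator $e^{-t_0\Delta}$ is a convolution, so its norm from $L^2$ to $L^\infty$ equals the $L^2$-norm of its convolution kernel. By Parseval's identity, the right-hand side of \eqref{eq:main} is
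\[
n\sum_{m\in\ZZ^n}e^{-8\pi^2t_0|m|^2/\ell^2},
\]
which tends to $n$ as $\ell\to0$. Thus $\rho_0^{-2}$ cannot be replaced in \eqref{eq:main} by any smaller constant depending only on $n$, $\rho_0$ and $t_0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Berard}
P.~H. B\'erard, From vanishing theorems to estimating theorems: the Bochner technique revisited, \emph{Bull. Amer. Math. Soc.} 19 (1988), 371--406.

\bibitem{Bochner}
S.~Bochner, Vector fields and Ricci curvature, \emph{Bull. Amer. Math. Soc.} 52 (1946), 776--797.

\bibitem{Davies}
E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{ER}
K.~D. Elworthy and S.~Rosenberg, Manifolds with wells of negative curvature, \emph{Invent. Math.} 103 (1991), 471--495.

\bibitem{Gallot}
S.~Gallot, Isoperimetric inequalities based on integral norms of Ricci curvature, \emph{Ast\'erisque} 157--158 (1988), 191--216.

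\bibitem{Grothendieck}
A.~Grothendieck, Sur certains sous-espaces vectoriels de $L^p$, \emph{Canad. J. Math.} 6 (1954), 158--160.

\bibitem{HRS}
M.~Hansmann, C.~Rose and P.~Stollmann, Bounds on the first Betti number -- an approach via Schatten norm estimates on semigroup differences, arXiv:1810.12205 (2018).

\bibitem{HSU}
H.~Hess, R.~Schrader and D.~A. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds, \emph{J. Differential Geom.} 15 (1980), 27--37.

\bibitem{Jost}
J.~Jost, \emph{Riemannian Geometry and Geometric Analysis}, 5th ed., Springer, 2008.

\bibitem{Kato}
T.~Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{Li}
P.~Li, On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 13 (1980), 451--468.

\bibitem{PanYe}
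J.~Pan and Z.~Ye, First Betti number bounds under nonnegative Ricci curvature outside a compact set, arXiv:2612.14573 (2026).

\bibitem{RS}
C.~Rose and P.~Stollmann, The Kato class on compact manifolds with integral bounds on the negative part of Ricci curvature, \emph{Proc. Amer. Math. Soc.} 145 (2017), 2199--2210.

\end{thebibliography}
\end{document}
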